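\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pm}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
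\newcommand{\Rc}{\mathcal R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dm}{\mathrm d^{\min}}
\newcommand{\sym}{{\operatorname{sym}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Doi-type models beyond the logarithmic regime]{Semi-dilute rheology of particle suspensions: Doi-type models beyond the logarithmic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the derivation of Doi-type models from the motion of $N$ inertialess rigid particles, passive or self-propelled, in a Stokes flow. Earlier derivations require the volume fraction $\lambda$ to satisfy $\lambda\log N\ll1$, and their error bounds contain logarithmic losses. We replace $\log N$ by the number of dyadic scales at which the initial configuration is far from periodic. We obtain errors $O(\lambda^2)$ for positions and fluid velocity, and $O(\lambda)$ for orientations. This covers all well-separated data if $\lambda\log N\lesssim1$, random data if $\lambda\log\log N\lesssim1$, and almost periodic data at a fixed small volume fraction, uniformly in $N$. The key is a weighted stability estimate between two suspensions in Lagrangian coordinates.
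\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
Rigid particles carried by a viscous fluid raise its viscosity, by an amount that depends on how the flow has oriented them. Doi-type models describe this feedback to first order in the volume fraction $\lambda$. Rigorous work on their derivation falls into two groups.
\begin{enumerate}[---]
\item \emph{Prescribed configurations.} The effective viscosity and its expansion in $\lambda$ are understood at fixed $\lambda$ as the number $N$ of particles tends to infinity; see e.g.~\cite{HW,GVH,DG-E}.
\item \emph{Moving particles.} After the leading-order results of~\cite{JO,H18,Mec}, H\"ofer and Schubert~\cite{HS} captured Einstein's correction for sedimenting spheres, with error $\lambda^2|\log\lambda|$. Duerinckx~\cite{Due} derived a Doi-type model for non-spherical and active particles, with error $\lambda^2|\log\lambda|\log N$ for positions and $\lambda\log N$ for orientations. G\'erard-Varet and H\"ofer~\cite{GVHo} then identified the $O(\lambda)$ correction to the orientation dynamics for stationary ergodic data. The last three works assume at least that $\lambda\log N$ is small.
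\end{enumerate}
The reason for this assumption is that particles are kept apart by a Lipschitz bound on the fluid velocity. A particle creates a velocity gradient of size $\frac\lambda N|x|^{-d}$, so each dyadic scale between $N^{-1/d}$ and $1$ contributes $O(\lambda)$ in absolute value. As stressed in~\cite{HS}, this leaves the interparticle distance uncontrolled at fixed $\lambda$, even for short times.

We work with the model of~\cite{Due} and exploit the cancellations in this sum. They occur at every scale at which the particle stresses are nearly homogeneous, and the difficulty is to show that the dynamics preserves this homogeneity. This leads to three improvements of~\cite[Theorem~1.3]{Due}.
\begin{enumerate}[---]
\item For all well-separated data, the logarithms disappear from the errors in $W_p$, $p<\infty$, and $\lambda\log N$ need only be bounded.
\item For almost periodic data, which can approximate any smooth initial density, there is no relation between $\lambda$ and $N$ at all. To our knowledge, this is the first derivation of such a model for moving particles at fixed volume fraction.
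\item For random data, it is enough that $\lambda\log\log N$ is bounded.
\end{enumerate}

One would like the same estimates at fixed $\lambda$ for \emph{all} well-separated data and all $1\le p\le\infty$. We show that this is false for $p=\infty$. We also show that a uniform Lipschitz bound holds for all such data only if $\lambda\log N$ is bounded. For $p<\infty$ and fixed $\lambda$, the case of arbitrary data, or of random data with $N\uparrow\infty$, remains open.

\subsection{Hydrodynamic model for particle suspension}
Let $d>2$. The reference particle $I^\circ\subset B$ is the closure of a $C^2$ domain with connected complement and barycenter $0$. It is invariant under the orthogonal maps that fix its axis, and $I^\circ(r)$ denotes its copy with axis $r\in\Sp^{d-1}$. The particles and their volume fraction are
\[I_n:=X_n+\e I^\circ(R_n)\quad(1\le n\le N),\qquad\Ic:=\textstyle\bigcup_nI_n,\qquad\lambda:=N\e^d|I^\circ|.\]
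Self-propulsion is described by a bounded force $f(\cdot,r)$ supported in $2B$. It has zero integral, equals $r/|I^\circ|$ in $I^\circ(r)$, and satisfies $f(Ox,Or)=Of(x,r)$ for all orthogonal $O$. Given a compactly supported Lipschitz force $h$, a buoyancy $|e|\le1$, and an activity $0\le\kappa_0\le1$, the total force is
\[F:=F_0+\sum_nf_n,\qquad F_0:=h\one_{\R^d\setminus\Ic}+e\one_\Ic,\qquad f_n:=\tfrac{\kappa_0|I^\circ|}\e f\big(\tfrac{\cdot-X_n}\e,R_n\big).\]
The fluid velocity is the unique divergence-free $u\in\dot H^1(\R^d)^d$ with $\D(u)=0$ in $\Ic$ such that
\begin{equation}\label{eq:weak}
\int\nabla u:\nabla v=\int F\cdot v
\end{equation}
for all $v$ with the same two properties. Writing $u=V_n+\Omega_n(x-X_n)$ in $I_n$, the particles move according to
\[\partial_tX_n=V_n,\qquad\partial_tR_n=\Omega_nR_n,\]
starting from $(X_n^\circ,R_n^\circ)$. We set
\[\nu_N:=\tfrac1N\sum_n\delta_{(X_n,R_n)},\qquad\mu_N:=\tfrac1N\sum_n\delta_{X_n},\qquad\dm:=\min_{n\ne m}|X_n-X_m|.\]

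\subsection{Semi-dilute mean-field description}
Let $\Gc$ be the Stokeslet and write $(\nabla\Gc\,S)_i:=\partial_j\Gc_{ik}S_{kj}$. Let $z_{r,H}$ be the disturbance created by a free particle $I^\circ(r)$ in the incompressible linear flow $Hx$. Let $z_{r,f}$ be the flow around this particle driven by $f(\cdot,r)$ alone. The coefficients of~\cite{Due} are determined by
\begin{gather*}
\Omega^\circ(r)H=H+\fint_{I^\circ(r)}\nabla z_{r,H},\qquad
z_{r,f}(x)=\nabla\Gc(x)\Sigma_f^\circ(r)+O(|x|^{-d}),\\
z_{r,H}(x)=2|I^\circ|\nabla\Gc(x)\,\Sigma^\circ(r)H^\sym+O(|x|^{-d}),
\end{gather*}
where $\Sigma_f^\circ(r)$ and $\Sigma^\circ(r)H^\sym$ are symmetric and trace-free. They are smooth in $r$. With $\langle\cdot\rangle$ denoting integration in $r$ and $\mu_\lambda:=\langle\nu_\lambda\rangle$, the Doi-type model reads
\begin{equation}\label{eq:Doi}
\left\{\begin{array}{l}
-\Div\big[2(1+\lambda\langle\Sigma^\circ\nu_\lambda\rangle)\D(u_\lambda)\big]+\nabla P_\lambda=h+\lambda\mu_\lambda(e-h)+\kappa_0\lambda\Div\langle\Sigma_f^\circ\nu_\lambda\rangle,\\[1mm]
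\partial_t\nu_\lambda+\Div_x(\nu_\lambda u_\lambda)+\Div_r\big(\nu_\lambda(\Omega^\circ\nabla u_\lambda)r\big)=0,\\[1mm]
\Div u_\lambda=0,\qquad\nu_\lambda|_{t=0}=\nu^\circ.
\end{array}\right.
\end{equation}
Throughout, $\nu^\circ\in W^{\gamma,\infty}(\R^d\times\Sp^{d-1})$, $\gamma>1$, is a compactly supported probability density, and $\mu^\circ:=\langle\nu^\circ\rangle$. By~\cite[Proposition~1.2 and Section~6]{Due}, for any $T$ and all small enough $\lambda$, this system has a unique regular solution on $[0,T]$. With $u_h:=\Gc*h$, it satisfies
\begin{equation}\label{eq:Doi-bd}
\|u_\lambda\|_{W^{2,\infty}}+\|\mu_\lambda\|_{L^\infty}\lesssim1,\qquad\|u_\lambda-u_h\|_{W^{1,\infty}}\lesssim\lambda.
\end{equation}

\subsection{Main results}
Let $\ell\le\frac12$ be the typical interparticle distance. As in~\cite{Due}, we assume that
\begin{gather}
\dm(0)\ge\ell/C_0,\qquad\max_n|X_n^\circ|\le C_0,\label{eq:sep}\\
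N\ell^d\ge1/C_0.\label{eq:mass}
\end{gather}
Thus $\ell\simeq N^{-1/d}$, and $\lambda\simeq\bl:=(\e/\ell)^d$.

The failure of the initial configuration to be invariant under a translation $\tau\in\R^d$ is measured at the $n$th particle by
\[\delta_n(\tau):=1\wedge\min_m\big(\ell^{-1}|X_m^\circ-X_n^\circ-\tau|+|R_m^\circ-R_n^\circ|\big).\]
Its \emph{aperiodicity} at the scale $\rho\in(\ell,1]$ is
\[\theta(\rho):=1\wedge\inf_{s>0}\bigg(\rho+\frac s\rho+\frac\ell s+\sup_{\substack{\tau\in s\Z^d\\|\tau|\le\rho}}\ \sup_{x\in\R^d}\Big(\frac\ell\rho\Big)^d\sum_{n:X_n^\circ\in B_\rho(x)}\delta_n(\tau)\bigg).\]
The \emph{number of active scales} $\Lambda$ is the least number of dyadic scales $\rho\in(\ell,1]$ that must be discarded for the remaining ones to satisfy $\sum_\rho\theta(\rho)^{1/4}\le\lambda$. For $\lambda<1$ we always have $1\le\Lambda\le1+\log_2(1/\ell)$. Moreover, for $L\ge2$ and $\alpha>0$,
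\begin{equation}\label{eq:ap}
\theta(\rho)\lesssim(\rho+L\ell/\rho)^\alpha\ \text{ for all }\rho\qquad\Longrightarrow\qquad\Lambda\lesssim_\alpha\log(L/\lambda),
\end{equation}
uniformly in $N$.

\begin{theor}[Semi-dilute mean-field approximation]\label{th:main}
Given $T,K,C_0$ and $\nu^\circ$, there is $\lambda_0>0$, independent of $N$, with the following property. Assume \eqref{eq:sep}--\eqref{eq:mass} and
\[\lambda\le\lambda_0,\qquad\lambda\Lambda\le K.\]
Then the particle dynamics exists on $[0,T]$, where it satisfies
\begin{equation}\label{eq:Lip}
\|u^t\|_{W^{1,\infty}(\R^d)}\lesssim1,\qquad\dm(t)\gtrsim\ell.
\end{equation}
For all $1\le p<\infty$ and $t\in[0,T]$,
\begin{equation}\label{eq:main}
\begin{aligned}
W_p(\mu_N^t,\mu_\lambda^t)&\lesssim\lambda^2+\ell+\lambda\mathsf w_p+W_p(\mu_N^\circ,\mu^\circ),\\
\|u^t-u_\lambda^t\|_{(L^p+L^\infty)(\R^d)}&\lesssim\lambda^2+\ell+\lambda\mathsf w_p,\\
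W_p(\nu_N^t,\nu_\lambda^t)&\lesssim\lambda+\ell+W_p(\nu_N^\circ,\nu^\circ).
\end{aligned}
\end{equation}
Here $\mathsf w_p:=W_p(\nu_N^\circ,\nu^\circ)$ for $p>1$, and $\mathsf w_1:=W\log(2+\frac1W)$ with $W:=W_1(\nu_N^\circ,\nu^\circ)$. In addition,
\begin{equation}\label{eq:infty}
W_\infty(\nu_N^t,\nu_\lambda^t)\lesssim\lambda\Lambda+\ell+W_\infty(\nu_N^\circ,\nu^\circ).
\end{equation}
The constants depend only on $T,K,C_0,p,\nu^\circ,d,I^\circ,f,h$.
\end{theor}

The orders $\lambda^2$ and $\lambda$ are those at which the microscopic arrangement of the particles is known to enter the effective viscosity~\cite{GVH,DG-E} and the rotation rates~\cite{HMS,GVHo}. The rate $\lambda^2$ was anticipated in~\cite{HS}.

\begin{cor}\label{cor}$ $
\begin{enumerate}[(i)]
\item \emph{Arbitrary data.} For any $K$, the estimates \eqref{eq:Lip}--\eqref{eq:main} hold for all data satisfying \eqref{eq:sep}--\eqref{eq:mass}, provided that $\lambda$ is small enough and $\lambda\log N\le K$.
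\item \emph{Fixed volume fraction.} For every $\nu^\circ$ there are initial configurations with $N\uparrow\infty$ and $W_1(\nu_N^\circ,\nu^\circ)\to0$ that satisfy \eqref{eq:sep}--\eqref{eq:mass} and $\theta(\rho)\lesssim(\rho+\ell/\rho)^{1/2}$. For any such sequence, any $T$ and $p<\infty$, and any fixed small enough $\lambda$,
\begin{gather*}
\limsup_{N\uparrow\infty}\sup_{t\le T}\Big(W_p(\mu_N^t,\mu_\lambda^t)+\|u^t-u_\lambda^t\|_{L^p+L^\infty}\Big)\lesssim\lambda^2,\\
\limsup_{N\uparrow\infty}\sup_{t\le T}W_p(\nu_N^t,\nu_\lambda^t)\lesssim\lambda.
\end{gather*}
\end{enumerate}
\end{cor}

Random data have no almost-periods, but they are homogeneous in law. Let $(\omega_k)_{k\in\Z^d}$ be independent variables in a Polish space, with laws $\pi_{\ell k}$, where
\begin{equation}\label{eq:TV}
\|\pi_x-\pi_{x'}\|_{\mathrm{TV}}\le C_0|x-x'|.
\end{equation}
Let $\Xi$ be a measurable map with values in the finite subsets of $[0,1)^d\times\Sp^{d-1}$. We take as initial configuration
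\begin{equation}\label{eq:rand}
\big\{(\ell(k+y),r)\ :\ k\in\Z^d,\ (y,r)\in\Xi\big((\omega_{k+j})_{|j|\le C_0}\big)\big\}.
\end{equation}
Examples are Mat\'ern hard-core processes with Lipschitz intensity, and randomly thinned and displaced lattices with independent orientations.

\begin{theor}[Random initial data]\label{th:rand}
Assume that the configuration \eqref{eq:TV}--\eqref{eq:rand} satisfies \eqref{eq:sep} almost surely. Given $T$ and $K\ge1$, if $\bl$ is small enough independently of $\ell$, then \eqref{eq:Lip} holds on $[0,T]$ with probability at least
\[1-C\ell^{-3d}\exp(-e^{K/\bl}).\]
On this event, \eqref{eq:main} holds as soon as \eqref{eq:mass} does. The probability tends to $1$ as $\ell\downarrow0$ if $\bl\log\log(1/\ell)\le K/2$.
\end{theor}

The last result shows what cannot be improved for arbitrary data.

\begin{prop}[Limitations]\label{prop:sharp}
Let $I^\circ$ be a ball, $e=0$ and $\kappa_0=0$. There are $h,\nu^\circ,C_0$ and $c>0$ for which the following holds.
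\begin{enumerate}[(i)]
\item For every $0<\delta\le c$, there are data satisfying \eqref{eq:sep}--\eqref{eq:mass}, with $\ell\downarrow0$, $\lambda\log(1/\ell)=\delta$ and $W_\infty(\nu_N^\circ,\nu^\circ)\to0$, such that
\[\liminf_{\ell\downarrow0}W_\infty(\nu_N^t,\nu_\lambda^t)\ge c\delta t\qquad\text{for }0\le t\le c.\]
\item For every $M$ there is $K$ such that, if $\bl$ is small enough and $\bl\log(1/\ell)\ge K$, some configuration satisfying \eqref{eq:sep}--\eqref{eq:mass} has $\|\nabla u\|_{L^\infty}>M$.
\end{enumerate}
\end{prop}

That homogeneity at most scales should give a Lipschitz bound is the principle of large-scale regularity in homogenization~\cite{AL,ASh,ASm}, established for fixed rigid inclusions in~\cite{DG-Q}. Our proof of it for moving particles goes through a different argument. We compare the suspension with a translated or resampled copy of itself (Section~\ref{sec:stab}), which shows that the stresses stay homogeneous in Lagrangian coordinates. The Lipschitz bound follows by a bootstrap (Section~\ref{sec:Lip}), and the error estimates by $L^p$ theory (Section~\ref{sec:MF}).

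\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item $C_*$ denotes constants that depend only on $d,I^\circ,f,h,C_0$. Constants $C$, and those in $\lesssim$ and $O(\cdot)$, may also depend on $T$ and on the a priori bounds $C_1,M$ introduced below. In Sections~\ref{sec:MF}--\ref{sec:concl} they may depend on $p,\nu^\circ$ too. We always take $\bl$ small enough in terms of $T,C_1,M$ and the data.
\item $B:=B_1(0)$, $\D(v):=(\nabla v)^\sym$, $(\nabla v)_{ij}:=\partial_jv_i$, and $\Mc$ is the Hardy--Littlewood maximal operator.
\item $\Kc$ is the kernel such that $\Kc(x)S$ is the pair (velocity gradient, pressure) of the flow $\nabla\Gc(x)S$. It is smooth away from $0$, homogeneous of degree $-d$, and has zero mean on spheres.
\end{enumerate}

\section{Preliminary on Stokes analysis}
In Sections 2--4 we do not use \eqref{eq:mass}. A configuration is called \emph{admissible} if $\dm\ge\ell/C_1$ and $\max_n|X_n|\le C_1$, for a given constant $C_1$. As $\bl$ is small, we then have $\e\ll\dm$ and $N\e^d\le1$. We set
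\[\Nc:=\|\nabla u\|_{L^\infty(\R^d)}+\|P\|_{L^\infty(\R^d\setminus\Ic)},\]
where $P$ is the pressure. Since $\int f_n=0$, Poincar\'e's inequality gives
\begin{equation}\label{eq:fn}
\Big|\int f_n\cdot v\Big|\le C_*\e^{d/2}\|\nabla v\|_{L^2(B_{2\e}(X_n))}.
\end{equation}
Testing \eqref{eq:weak} with $u$ and using the Sobolev inequality, we deduce
\begin{equation}\label{eq:energy}
\|\nabla u\|_{L^2}\le C_*,\qquad\|u\|_{L^\infty}\le C_*(1+\|\nabla u\|_{L^\infty}).
\end{equation}

We first write the rigidity constraint as a source term. Let $\Hc_n$ be the space of strains $\D(v)$ of divergence-free fields $v\in H^1(I_n)^d$, extended by zero. By Korn's inequality it is closed in $L^2$. By Bogovskii's construction, each $g\in\Hc_n$ equals $\D(v_g)$ on $I_n$ for a divergence-free $v_g\in H^1_0(B_{2\e}(X_n))^d$ with $\|\nabla v_g\|_{L^2}\le C_*\|g\|_{L^2}$. Testing the equation for $z:=\Gc*\Div g$ with $v_g$ and with $z$ gives $\|g\|_{L^2}\le C_*\|\nabla z\|_{L^2}$ and $\|\nabla z\|_{L^2}^2\le\|g\|_{L^2}\|\D(z)\|_{L^2(I_n)}$. Hence
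\begin{equation}\label{eq:coer}
\|g\|_{L^2}+\|\nabla z\|_{L^2}\le C_*\|\D(z)\|_{L^2(I_n)}.
\end{equation}
The map $v\mapsto(\D(v)|_{I_n})_n$ sends divergence-free fields onto $\bigoplus_n\Hc_n$. By \eqref{eq:weak}, there are therefore unique $g_n\in\Hc_n$ and $P\in L^2(\R^d)$ such that
\begin{equation}\label{eq:pol}
-\Delta u+\nabla P=F_0+\sum_n(f_n+\Div g_n)\qquad\text{in }\R^d.
\end{equation}
Let $(u_0,P_0)$ and $(z_n,P_n)$ be the Stokes flows generated by $F_0$ and by $f_n+\Div g_n$. The flow seen by the $n$th particle is $(u^n,P^n):=(u-z_n,P-P_n)$. We define the stresslet $S_n$ as the trace-free part of
\[|I_n|^{-1}\Big(\int g_n-\int f_n\otimes(x-X_n)\Big),\]
which is symmetric, and we set $\beta_n:=(\fint_{I_n}|g_n|^2)^{1/2}+\kappa_0$. Then $|S_n|\le C_*\beta_n$, and a Taylor expansion gives, for $|x-X_n|\ge3\e$,
\begin{equation}\label{eq:far}
\big|(\nabla z_n,P_n)(x)-|I_n|\Kc(x-X_n)S_n\big|\le C_*\beta_n\e^{d+1}|x-X_n|^{-d-1}.
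\end{equation}
Since $F_0$ is bounded in $L^1\cap L^\infty$, we also have $\|(\nabla u_0,P_0)\|_{L^\infty}\le C_*$.

\begin{lem}[Single-particle estimates]
For all $n$ and all trace-free matrices $H$,
\begin{gather}
\beta_n+\|\nabla z_n\|_{L^\infty(\R^d)}+\|P_n\|_{L^\infty(\R^d\setminus I_n)}\le C_*\big(1+\|\nabla u^n\|_{L^\infty(B_{4\e}(X_n))}\big),\label{eq:self}\\
|\Omega_n-\Omega^\circ(R_n)H|+|S_n-2\Sigma^\circ(R_n)H^\sym-\kappa_0\Sigma^\circ_f(R_n)|\le C_*\|\nabla u^n-H\|_{L^\infty(I_n)},\label{eq:resp}\\
\beta_n^2\le C_*\Big(1+\fint_{B_{2\e}(X_n)}|\nabla u|^2\Big),\qquad\fint_{I_n}|P|^2\le C_*(1+\Nc)^2.\label{eq:beta}
\end{gather}
\end{lem}

\begin{proof}
We have $\D(z_n)=-\D(u^n)$ in $I_n$. By \eqref{eq:fn} and \eqref{eq:coer}, the quantities $\beta_n$ and $\e^{-d/2}\|(\nabla z_n,P_n)\|_{L^2}$ are bounded by the right-hand side of \eqref{eq:self}. Rescale to $\e=1$ and $X_n=0$, and fix $q>d$. The field $u^n$ solves the Stokes equation in $B_4$ with a bounded force, so it is controlled in $W^{2,q}(B_3)$ up to a constant. Outside $I_n$, the field $z_n$ solves the Stokes equation with a bounded force, and on $\partial I_n$ it equals a rigid motion minus $u^n$. The local $W^{2,q}\times W^{1,q}$ estimates at a $C^2$ boundary~\cite[Chapter~IV]{Gal} and the Sobolev embedding give \eqref{eq:self} in $B_3$. Elsewhere it follows from \eqref{eq:far}.

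For \eqref{eq:resp}, consider $\hat z:=\e(z_{R_n,H}+\kappa_0|I^\circ|z_{R_n,f})(\frac{\cdot-X_n}\e)$. It has the form $\Gc*(f_n+\Div\hat g)$ with $\hat g\in\Hc_n$. Its far field shows that its stresslet is $2\Sigma^\circ(R_n)H^\sym+\kappa_0\Sigma_f^\circ(R_n)$. Also $H+\fint_{I_n}\nabla\hat z=\Omega^\circ(R_n)H$, because $z_{r,f}$ induces no rotation by symmetry. Now apply \eqref{eq:coer} to $z_n-\hat z$, whose strain in $I_n$ is $H^\sym-\D(u^n)$.

The first bound in \eqref{eq:beta} follows by testing \eqref{eq:pol} with $v_{g_n}$. By \eqref{eq:pol} and Ne\v cas' inequality, the mean square oscillation of $P$ on $B_{4\e}(X_n)$ is at most $C_*(1+\Nc)^2$. Since $|P|\le\Nc$ on at least half of this ball, the second bound follows.
\end{proof}

For $\rho\in[\ell,1]$ and $y\in\R^d$, we use the weights
\[w_{\rho,y}(x):=\rho^{-\frac12}\big(1+(\rho+|x-y|)^{\frac12-d}\big).\]
They vary by a bounded factor on balls of radius $\rho$, and satisfy $w_{\rho,y}\gtrsim\rho^{-d}$ on $B_{C\rho}(y)$. Both $w=w_{\rho,y}$ and $1/w$ are Muckenhoupt $A_2$ weights, uniformly in $\rho,y$. Hence $\Mc$ and Calder\'on--Zygmund operators, truncated or not, are uniformly bounded on $L^2(w^{\pm1})$; see~\cite[Chapter~V]{St}. Moreover, for $v\in\dot H^1(\R^d)$,
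\begin{equation}\label{eq:Hardy}
\|v\one_{CB}\|_{L^2(w^{\pm1})}\lesssim\|\nabla v\|_{L^2(w^{\pm1})}.
\end{equation}
To see this, normalize $w$ by dropping the factor $\rho^{-1/2}$, and use
\[|v(x)|\lesssim\Mc(\nabla v)(x)+\int_{|x-x'|>1}|x-x'|^{1-d}|\nabla v(x')|\,dx'.\]
As $2(d-1)>d$, the integral is $\lesssim\|\nabla v\|_{L^2(w^{\pm1})}$ by Cauchy--Schwarz, while $\int_{CB}w^{\pm1}\lesssim1$.

Unweighted versions of the next two lemmas appear in~\cite{GVH,HW,H21}.

\begin{lem}[Discrete singular integrals]\label{lem:CZ}
Let either $w=1$ and $1<q<\infty$, or $w=w_{\rho,y}$ and $q=2$. For an admissible configuration and any matrices $(b_n)_n$, the quantities
\[c_n:=\Big|\sum_{m\ne n}\ell^d\Kc(X_n-X_m)b_m\Big|+\sum_{m\ne n}\frac{\ell^{d+1}|b_m|}{|X_n-X_m|^{d+1}}\]
satisfy $\sum_nc_n^qw(X_n)\lesssim\sum_n|b_n|^qw(X_n)$.
\end{lem}

\begin{proof}
Let $B^n:=B_{\ell/(4C_1)}(X_n)$ and $b:=\sum_m\ell^d|B^m|^{-1}b_m\one_{B^m}$. The bound $|\nabla\Kc(x)|\lesssim|x|^{-d-1}$ gives, for $x\in B^n$,
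\[c_n\lesssim\Big|\int_{|x-x'|>\ell/(2C_1)}\Kc(x-x')b(x')\,dx'\Big|+\Mc b(x).\]
Take the $L^q(w)$ norm over $\bigcup_nB^n$.
\end{proof}

\begin{lem}[Weighted coercivity]\label{lem:coer}
Consider an admissible configuration and $w=w_{\rho,y}$. Let $\tilde g_n\in L^2(I_n)$ be symmetric matrix fields, let $b_n$ be the trace-free part of $\fint_{I_n}\tilde g_n$, and let $z:=\Gc*\Div\sum_n\tilde g_n$. Then
\[\int_{\R^d}|\nabla z|^2w+\sum_n\e^d|b_n|^2w(X_n)\lesssim\int_\Ic|\D(z)|^2w.\]
\end{lem}

\begin{proof}
Projecting $\tilde g_n$ orthogonally onto $\Hc_n$ changes neither $z$ nor $b_n$, so we may assume $\tilde g_n\in\Hc_n$. Set $\tilde\beta_n^2:=\fint_{I_n}|\tilde g_n|^2$. Apply \eqref{eq:coer} to the $n$th term of $z$, and \eqref{eq:far} with $\kappa_0=0$ to the others. This gives
\[\tilde\beta_n\lesssim\Big(\fint_{I_n}|\D(z)|^2\Big)^{\frac12}+\bl\Big|\sum_{m\ne n}\ell^d\Kc(X_n-X_m)b_m\Big|+\bl\sum_{m\ne n}\frac{\ell^{d+1}\tilde\beta_m}{|X_n-X_m|^{d+1}}.\]
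By Lemma~\ref{lem:CZ} the last two terms can be absorbed, so that $\sum_n\e^d\tilde\beta_n^2w(X_n)\lesssim\int_\Ic|\D(z)|^2w$. The bound on $\nabla z$ then follows from the weighted Calder\'on--Zygmund inequality.
\end{proof}

\section{Lagrangian stability estimate}\label{sec:stab}
We compare two suspensions with the same $\e,h,e,\kappa_0$, but possibly different numbers of particles. Objects attached to the second one are primed. Let $\Psi$ be an orientation-preserving $C_1$-bi-Lipschitz map of $\R^d$ with $|\Psi-\id|\le C_1$ and $\Psi-\id\in\dot H^1$. We say that $\Psi$ \emph{matches} the particles $n$ and $n'$ if it coincides on $I_n$ with a rigid motion
\[\Theta_n(x)=X'_{n'}+O_n(x-X_n),\qquad O_nR_n=R'_{n'}.\]
Fix any family of matched pairs and call all other particles unmatched. Let $\Dc$ be the union of the sets $I_n$ and $\Psi^{-1}(I'_m)$ over unmatched particles, and define
\[\Ec(\Psi,w):=\int_{\R^d}\big(|\nabla\Psi-\Id|^2+\one_\Dc\big)w.\]

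\begin{lem}[Static stability]\label{lem:static}
If both configurations are admissible and $\Nc,\Nc'\le M$, then for $w=w_{\rho,y}$,
\[\int|\nabla(u'\circ\Psi-u)|^2w+\sum_{n\ \mathrm{matched}}\e^d|S'_{n'}-S_n|^2w(X_n)\lesssim\Ec(\Psi,w).\]
\end{lem}

\begin{proof}
Write $v:=u'\circ\Psi-u$, $\xi:=|\nabla\Psi-\Id|$ and $\Ec:=\Ec(\Psi,w)$. We proceed in three steps.

\step1 Equation for $v$.\\
Set $\hat P:=P\one_{\R^d\setminus\Ic}$, $\hat g_n:=g_n-P\one_{I_n}\Id$ and $\hat g:=\sum_n\hat g_n$. By \eqref{eq:beta} we have $|\hat P|+\fint_{I_n}|\hat g_n|^2\lesssim1$, and likewise for the second suspension. Given $\varphi\in\dot H^1(\R^d)^d$, test the primed version of \eqref{eq:pol} with $\varphi\circ\Psi^{-1}$, change variables, and subtract \eqref{eq:pol} tested with $\varphi$. With $\mathsf C:=(\det\nabla\Psi)\nabla\Psi^{-T}$, this yields
\[\int\big(\nabla v-(\hat P'\circ\Psi-\hat P)\Id+\tilde g\big):\nabla\varphi=-\int\mathsf G:\nabla\varphi+\Lc_1(\varphi)+\Lc_2(\varphi),\]
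where
\begin{align*}
\tilde g&:=\sum_{n\text{ matched}}(\hat g'_{n'}\circ\Psi-\hat g_n),\\
\mathsf G&:=(\nabla u'\circ\Psi)(\mathsf C-\nabla\Psi)+\big((\hat g'-\hat P'\Id)\circ\Psi\big)(\mathsf C-\Id)+(\hat g'\circ\Psi-\hat g-\tilde g),\\
\Lc_1(\varphi)&:=\int\big((\det\nabla\Psi)F_0'\circ\Psi-F_0\big)\cdot\varphi,\\
\Lc_2(\varphi)&:=\sum_m\int f'_m\cdot(\varphi\circ\Psi^{-1})-\sum_n\int f_n\cdot\varphi.
\end{align*}
Note that $\tilde g$ is symmetric and supported in the matched particles. Since $\nabla u'$ is bounded, trace-free, and skew-symmetric in the particles, we also have
\begin{equation}\label{eq:constr}
|\Div v|\lesssim\xi\ \text{ in }\R^d,\qquad|\D(v)|\lesssim\xi\ \text{ in the matched particles}.
\end{equation}

\step2 Proof that
\begin{equation}\label{eq:rhs}
\Big|\int\mathsf G:\nabla\varphi\Big|+|\Lc_1(\varphi)|+|\Lc_2(\varphi)|\lesssim\Ec^{\frac12}\|\nabla\varphi\|_{L^2(1/w)}.
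\end{equation}
We have $|\mathsf C-\Id|\lesssim\xi$, and $\nabla\Psi=O_n$ is constant on each matched particle. Each unmatched particle contributes $O(\e^dw)$ to $\int|\mathsf G|^2w$. Hence $\int|\mathsf G|^2w\lesssim\Ec$.

The function multiplying $\varphi$ in $\Lc_1$ is supported in $CB$ and is $O(\xi+|\Psi-\id|+\one_\Dc)$. The bound on $\Lc_1$ follows by applying \eqref{eq:Hardy} to $\Psi-\id$ and to $\varphi$.

In $\Lc_2$, the unmatched particles are handled by \eqref{eq:fn} and Cauchy--Schwarz. For a matched pair we have $f'_{n'}\circ\Theta_n=O_nf_n$, so its contribution equals
\[\int(O_n-\Id)f_n\cdot\varphi+\int O_nf_n\cdot\big(\varphi\circ\Psi^{-1}\circ\Theta_n-\varphi\big).\]
For the first term, use \eqref{eq:fn} and $\e^{d/2}|O_n-\Id|\lesssim\|\xi\|_{L^2(I_n)}$. For the second, use the pointwise inequality~\cite{Haj}
\begin{equation}\label{eq:Haj}
|\varphi(x)-\varphi(x')|\lesssim|x-x'|\big(\Mc(\nabla\varphi)(x)+\Mc(\nabla\varphi)(x')\big)\qquad\text{a.e.}
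\end{equation}
together with $|\Psi^{-1}\circ\Theta_n-\id|\lesssim|\Theta_n-\Psi|$. As $\Theta_n-\Psi$ vanishes on $I_n$, Poincar\'e's inequality gives $\|\Theta_n-\Psi\|_{L^2(B_{2\e}(X_n))}\lesssim\e\|\xi\|_{L^2(B_{2\e}(X_n))}$. Both terms are thus
\[\lesssim\|\xi\|_{L^2(B_{2\e}(X_n))}\|\Mc(\nabla\varphi)\|_{L^2(B_{C\e}(X_n))}.\]
These balls are disjoint. Summing over $n$ and using the weighted maximal inequality, we get \eqref{eq:rhs}.

\step3 Conclusion.\\
By \eqref{eq:rhs} and the Hahn--Banach theorem, the right-hand side of the equation for $v$ is the divergence of a field that is $O(\Ec^{1/2})$ in $L^2(w)$. Let $z:=\Gc*\Div\tilde g$. Then $v-z$ solves the Stokes equation in $\R^d$ with this source and with divergence $\Div v$. By \eqref{eq:constr} and the weighted Calder\'on--Zygmund inequality, $\int|\nabla(v-z)|^2w\lesssim\Ec$. Using \eqref{eq:constr} again, the integral of $|\D(z)|^2w$ over the matched particles is $\lesssim\Ec$.

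We now apply Lemma~\ref{lem:coer} to the matched particles. The trace-free part of $\fint_{I_n}\tilde g$ differs from $S'_{n'}-S_n$ only by the first moments of the propulsion forces, hence by $O(|O_n-\Id|)$. The conclusion follows.
\end{proof}

We turn to the dynamics. We use the standard fact that, for fixed $N$ and $\dm>8\e$, the solution $(u,P)$ depends on the configuration in a locally Lipschitz way in $W^{2,q}_{\mathrm{loc}}\times W^{1,q}_{\mathrm{loc}}$ of the fluid domain, once that domain is fixed by diffeomorphisms that are rigid near the particles. In particular, the dynamics is locally well posed and $\Nc(t)$ is finite and continuous.

To start our continuity arguments, we add fictitious times $t\in[-1,0]$. At such times the particles are frozen in their initial state, and $h,e,\kappa_0$ are multiplied by $1+t$. Thus $\Nc(-1)=0$. Given $M$, define
\[T_M:=\sup\{t\in[-1,T]:\Nc\le M\text{ on }[-1,t]\}.\]
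For $t\le T_M$, let $\Phi_t$ be the flow of $u$, with $\Phi_t:=\id$ for $t\le0$. It is volume-preserving and $e^{MT}$-bi-Lipschitz, and on each particle it coincides with the rigid motion of that particle. By \eqref{eq:sep} and \eqref{eq:energy}, the configuration therefore stays admissible up to time $T_M$, with $C_1$ depending on $M,T$. Consequently, if $T_M<T$, the dynamics continues beyond $T_M$ and $\Nc(T_M)=M$.

\begin{prop}[Dynamic stability]\label{prop:stab}
Let both initial configurations satisfy \eqref{eq:sep}. Let $\Psi_0-\id$ be compactly supported, with $|\Psi_0-\id|\le2$ and $|\nabla\Psi_0-\Id|\le\frac12$, and fix a family of pairs matched by $\Psi_0$ at time $0$. Then, for $w=w_{\rho,y}$ and $t\le T_M\wedge T_M'$,
\[\sum_{n\ \mathrm{matched}}\e^d|S'_{n'}(t)-S_n(t)|^2w(X_n^\circ)\lesssim\Ec(\Psi_0,w).\]
\end{prop}

\begin{proof}
For $t\le0$ this is Lemma~\ref{lem:static}. For $t>0$, the map $\Psi_t:=\Phi_t'\circ\Psi_0\circ\Phi_t^{-1}$ matches the same pairs, and $\Dc_t=\Phi_t(\Dc_0)$. The weight $w_t:=w_{\rho,\Phi_t(y)}$ satisfies $w_t\circ\Phi_t\simeq w$. Setting $Z_t:=(\Psi_t-\id)\circ\Phi_t=\Phi_t'\circ\Psi_0-\Phi_t$, we thus have
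\[\Ec(\Psi_t,w_t)\simeq\int|\nabla Z_t|^2w+\int_{\Dc_0}w,\qquad\partial_tZ_t=(u'^{\,t}\circ\Psi_t-u^t)\circ\Phi_t.\]
Lemma~\ref{lem:static} gives $\|\partial_t\nabla Z_t\|_{L^2(w)}\lesssim\Ec(\Psi_t,w_t)^{1/2}$, so Gronwall's inequality yields $\Ec(\Psi_t,w_t)\lesssim\Ec(\Psi_0,w)$. We conclude by Lemma~\ref{lem:static} at time $t$.
\end{proof}

\section{Lipschitz estimate on the fluid velocity}\label{sec:Lip}

\subsection{Reduction to the homogeneity of stresslets}
Choose a smooth $\psi\ge0$ supported in $[\frac12,2]$ with $\sum_{\rho\in2^\Z}\psi(\cdot/\rho)=1$ on $(0,\infty)$. Define
\[J_\rho(x):=\sum_m|I_m|\,\psi\big(\tfrac{|x-X_m|}\rho\big)\Kc(x-X_m)S_m,\qquad A_\rho:=\sum_{\rho'\in2^\Z,\ \rho'>\rho}J_{\rho'}.\]
Let $\Qc_s$ be the family of cubes $s(k+[0,1)^d)$, $k\in\Z^d$. We average the stresslets according to the \emph{initial} positions,
\[\bar S_Q(t):=\frac1{|Q|}\sum_{n:X_n^\circ\in Q}|I_n|S_n(t),\]
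and measure their oscillation at the scale $\rho\in(\ell,1]$ by
\[\osc_t(\rho):=\inf_{\ell\le s\le\rho}\bigg(\frac s\rho+\sup_{y\in\R^d}\ \sup_{\substack{\tau\in s\Z^d\\|\tau|\le\rho}}\Big(\frac s\rho\Big)^d\sum_{\substack{Q\in\Qc_s\\Q\subset B_\rho(y)}}|\bar S_{Q+\tau}(t)-\bar S_Q(t)|\bigg).\]

\begin{prop}\label{prop:close}
Let $t\le T_M$ and let $\Ac$ be any set of dyadic scales in $(\ell,1]$. Set $\sigma:=\bl+\sum_{\rho\notin\Ac}\osc_t(\rho)$, where the sum runs over the other dyadic scales in $(\ell,1]$. Then at time $t$,
\[\Nc\le C_*(1+C\sigma)\exp(C_*\bl\,\#\Ac),\qquad\|A_\ell\|_{L^\infty}\lesssim\sigma+\bl\,\#\Ac.\]
\end{prop}

It is essential here that $C_*$ does not depend on $M$.

\begin{proof}
We proceed in four steps.

\step1 Basic estimates.\\
This step uses only admissibility and the bound $\beta_n\lesssim1$, which follows from \eqref{eq:beta}. Counting particles, we find for $\rho\ge\ell$,
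\begin{equation}\label{eq:triv}
|J_\rho|\lesssim\bl(1\wedge\rho^{-d}),\qquad|\nabla A_\rho|\lesssim\bl/\rho.
\end{equation}
If $X_n$ is the center closest to $x$, summing \eqref{eq:far} over $m\ne n$ gives
\begin{equation}\label{eq:amb}
(\nabla u^n,P^n)(x)=(\nabla u_0,P_0)(x)+A_\ell(x)+O(\bl).
\end{equation}
Indeed, the cut-off in $A_\ell$ only affects $O(1)$ terms, each of size $O(\bl)$. Combining this with \eqref{eq:self} and \eqref{eq:triv}, and using $C\bl\le1$, we get
\begin{equation}\label{eq:NA}
|S_n|\le C_*(1+|A_\ell(X_n)|),\qquad\Nc\le C_*(1+\|A_\ell\|_{L^\infty}).
\end{equation}
We also claim that, for all $x$ and all dyadic $\rho>\ell$,
\begin{equation}\label{eq:loc}
\Big(\frac\ell\rho\Big)^d\sum_{m:X_m\in B_{2\rho}(x)}|A_\ell(X_m)-A_\rho(x)|\lesssim\bl.
\end{equation}
By \eqref{eq:triv}, we may replace $A_\rho(x)$ by $A_\rho(X_m)$. Up to $O(\bl)$, the difference $(A_\ell-A_\rho)(X_m)$ is the sum of $|I_k|\Kc(X_m-X_k)S_k$ over all $k\ne m$ with $X_k\in B_{4\rho}(x)$. The claim follows from Cauchy--Schwarz and Lemma~\ref{lem:CZ} with $q=2$.

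\step2 Proof that, for dyadic $\rho\ge C\ell$,
\begin{equation}\label{eq:act}
|J_\rho(x)|\le C_*\bl\big(1+|A_\rho(x)|\big).
\end{equation}
The disjoint balls $B_{\ell/(2C_0)}(X_m^\circ)$ are mapped by $\Phi_t$ into the balls $B_{C\ell}(X_m)$. Since $\Phi_t$ preserves volume, $B_{2\rho}(x)$ contains at most $C_*(\rho/\ell)^d$ centers when $\rho\ge C\ell$. By \eqref{eq:NA} and \eqref{eq:loc}, we deduce $|J_\rho(x)|\le C_*\bl(1+|A_\rho(x)|)+C\bl^2$, which gives \eqref{eq:act}.

\step3 Proof that, for $a:=2^j$ large enough in terms of $M,T$ and all dyadic $\rho\in(a\ell,1]$,
\begin{equation}\label{eq:inact}
\|J_{\rho/a}\|_{L^\infty}\lesssim\osc_t(\rho).
\end{equation}
Fix $x$ and $s\in[\ell,\rho]$. By \eqref{eq:triv}, we may assume $s\le\rho/a$. Let
\[k(x'):=\psi(a|x-x'|/\rho)\Kc(x-x'),\qquad y:=\Phi_t^{-1}(x).\]
The function $k\circ\Phi_t$ is $O(\rho^{-d})$ and has gradient $O(\rho^{-d-1})$. Its integral is zero, because $\Kc$ has zero spherical means and $\Phi_t$ preserves volume. For $a$ large, its support is covered by the family $\Qc$ of cubes of $\Qc_s$ contained in $B_{\rho/2}(y)$, and $\#\Qc\simeq(\rho/s)^d$. Since $|X_m-\Phi_t(X_m^\circ)|\lesssim\e$, we obtain, for any $Q'\in\Qc$,
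\[J_{\rho/a}(x)=\sum_{Q\in\Qc}\Big(\int_Qk\circ\Phi_t\Big)(\bar S_Q-\bar S_{Q'})+O(\bl s/\rho).\]
Average over $Q'$ and write $Q'=Q+\tau$. There are $O(\#\Qc)$ possible values of $\tau\in s\Z^d$, all with $|\tau|\le\rho$. This proves \eqref{eq:inact}.

\step4 Conclusion.\\
We go down the dyadic scales with $A_{\rho/2}=A_\rho+J_\rho$. By \eqref{eq:triv}, the scales $\rho>1/a$ and $\rho\le C\ell$ contribute $O(\bl)$ in total. At the others we use \eqref{eq:act} if $a\rho\in\Ac$, and \eqref{eq:inact} otherwise. This gives
\[1+|A_\ell(x)|\le(1+C\sigma)(1+C_*\bl)^{\#\Ac},\]
and the first estimate follows from \eqref{eq:NA}. For the second, use \eqref{eq:triv} in place of \eqref{eq:act}.
\end{proof}

\subsection{Deterministic data}

\begin{prop}\label{prop:det}
For $t\le T_M$ and $\rho\in(\ell,1]$, we have $\osc_t(\rho)\lesssim\theta(\rho)^{1/4}$.
\end{prop}

\begin{proof}
As $\osc_t(\rho)\lesssim1$, we may assume that $\theta:=\theta(\rho)$ is small. Choose $s$ such that the expression defining $\theta(\rho)$ is at most $2\theta$; then $\ell\ll s\ll\rho$. Fix $y$ and $\tau\in s\Z^d$ with $|\tau|\le\rho$, and set $R:=\rho/\theta\le1$. We compare the suspension with itself, through a map that translates by $\tau$ in $B_R(y)$ only.

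\step1 Construction of $\Psi_0$.\\
Let $\chi$ equal $1$ in $B_R(y)$ and $0$ outside $B_{R+4\rho}(y)$, with $|\nabla\chi|\le\frac1{4\rho}$. We start from the map $\id+\tau\chi$, which matches every particle centered outside $B_{R+5\rho}(y)$ with itself.

Let $c>0$ be small, depending on $d$ and $C_0$. If $X_n^\circ\in B_{R-\rho}(y)$ and $\delta_n(\tau)\le c$, let $n'$ be the index achieving the minimum in $\delta_n(\tau)$. It is unique by \eqref{eq:sep}. Choose a rigid motion $\Theta_n$ sending $(X_n^\circ,R_n^\circ)$ to $(X_{n'}^\circ,R_{n'}^\circ)$ with $|O_n-\Id|\le C_*|R_{n'}^\circ-R_n^\circ|$. In the ball $B_{\ell/(2C_0)}(X_n^\circ)$, add to our map the term
\[\chi_n(x)\big(\Theta_n(x)-x-\tau\big),\]
where $\chi_n$ is a cut-off at scale $\ell$, supported in that ball and equal to $1$ on $I_n$. The gradient of this term is at most $C_*\delta_n(\tau)$. The resulting map $\Psi_0$ satisfies the assumptions of Proposition~\ref{prop:stab} and matches $n$ with $n'$.

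Every unmatched particle $m$, in either copy, lies in the shell $\{||x-y|-R|\le5\rho\}$, or lies in $B_R(y)$ and has $\delta_m(\tau)+\delta_m(-\tau)>c$. Indeed, if $X_m^\circ\in B_{R-3\rho}(y)$ and $\delta_m(-\tau)\le c$, then $m=n'$ for one of the above indices $n$.

\step2 Conclusion.\\
Let $w:=w_{\rho,y}$. Its integral over the shell, enlarged by $C\rho$, is $\lesssim(\rho/R)^{1/2}$, and $\int_{B_{2R}(y)}w\lesssim(R/\rho)^{1/2}$. Covering $B_R(y)$ by balls of radius $\rho$ and using the definition of $\theta$, we get
\begin{align*}
\Ec(\Psi_0,w)&\lesssim(\rho/R)^{\frac12}+\sum_{n:X_n^\circ\in B_R(y)}\ell^d\big(\delta_n(\tau)+\delta_n(-\tau)\big)w(X_n^\circ)\\
&\lesssim(\rho/R)^{\frac12}+\theta(R/\rho)^{\frac12}=2\theta^{\frac12}.
\end{align*}
In $B_{3\rho}(y)$, at most $C\theta(\rho/\ell)^d$ particles are unmatched or within distance $\ell$ of the boundary of a cube of $\Qc_s$. For all other $n$, the condition $X_n^\circ\in Q$ is equivalent to $X_{n'}^\circ\in Q+\tau$. Hence
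\[\Big(\frac s\rho\Big)^d\sum_{Q\subset B_\rho(y)}|\bar S_{Q+\tau}-\bar S_Q|\lesssim\theta+\rho^{-d}\sum_{\substack{n\text{ matched}\\X_n^\circ\in B_\rho(y)}}\e^d|S_{n'}-S_n|.\]
By Cauchy--Schwarz and Proposition~\ref{prop:stab}, the right-hand side is $\lesssim\theta+\Ec(\Psi_0,w)^{1/2}\lesssim\theta^{1/4}$.
\end{proof}

\subsection{Random data}

\begin{prop}\label{prop:rand}
In the setting of Theorem~\ref{th:rand}, there is $M$ such that
\[\Pm[T_M<T]\le C\ell^{-3d}\exp(-e^{K/\bl}).\]
\end{prop}

\begin{proof}
Set $L:=e^{K/\bl}$ and $\vartheta(\rho):=(\rho+L\ell/\rho)^{1/2}$. Let $\Ac$ be the set of dyadic $\rho\in(\ell,1]$ with $\vartheta(\rho)>\bl^4$. For small $\bl$,
\begin{equation}\label{eq:count}
\bl\,\#\Ac\le2K,\qquad\sum_{\rho\notin\Ac}\vartheta(\rho)^{\frac14}\le C_*\bl.
\end{equation}
Take $M:=4C_*e^{2C_*K}$, with $C_*$ as in Proposition~\ref{prop:close}. Let $\Rc_t$ be the event $\{T_M\ge t\}$, and let $t_*$ be the largest $t\in[-1,T]$ with $\Pm[\Rc_t]\ge\frac9{10}$.

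In Steps 1--3 we fix $t\le t_*$ and $\rho\notin\Ac$. We write $\vartheta:=\vartheta(\rho)$ and $s:=\ell\lceil\rho\vartheta/\ell\rceil$, so that
\[s\simeq\rho\vartheta,\qquad s/\ell\ge L/\vartheta,\qquad\rho\le\vartheta^2.\]
For $Q\in\Qc_s$ with center $y$, set $w_k:=\ell^dw_{s,y}(\ell k)\one_{|\ell k|\le C_*}$. The constant is chosen so large that every $\omega_k$ influencing a cell near $B_{C_0+1}$ has $w_k>0$. Then
\[\sum_kw_k\lesssim s^{-\frac12},\qquad\sum_kw_k^2\le C_*(\ell/s)^d.\]

\step1 Proof that, for $\omega,\omega'\in\Rc_t$ and $\tau=\ell j\in s\Z^d$ with $|\tau|\le\rho$,
\begin{equation}\label{eq:two}
|\bar S_{Q+\tau}(t,\omega')-\bar S_Q(t,\omega)|^2\lesssim s^{-\frac12}|\tau|^2+\sum_kw_k\one_{\omega'_{k+j}\ne\omega_k}.
\end{equation}
Take $\Psi_0:=\id+\tau\chi$, where $\chi$ is a fixed cut-off equal to $1$ on $B_{C_0+4}$ with $|\nabla\chi|\le\frac12$. It matches the particles of the cell $k$ of $\omega$ with those of the cell $k+j$ of $\omega'$ whenever $\omega'_{k+j+i}=\omega_{k+i}$ for all $|i|\le C_0$. Each cell contains at most $C_*$ particles, so $\Ec:=\Ec(\Psi_0,w_{s,y})$ is bounded by the right-hand side of \eqref{eq:two}. The matched particles contribute $O(\Ec^{1/2})$ to $\bar S_{Q+\tau}-\bar S_Q$, by Proposition~\ref{prop:stab} and Cauchy--Schwarz. The unmatched ones contribute $O(1\wedge\Ec)$. This proves \eqref{eq:two}.

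\step2 Concentration: if $m_Q$ is an entrywise median of $\bar S_Q(t)$ conditionally on $\Rc_t$, then
\begin{equation}\label{eq:conc}
\Pm\big[\Rc_t\cap\{|\bar S_Q(t)-m_Q|>C\vartheta^{\frac14}\}\big]\le C_*e^{-L}.
\end{equation}
For a compact set $U$, the function $\mathrm d(\omega,U):=\min_{\omega'\in U}\sum_kw_k\one_{\omega_k\ne\omega'_k}$ changes by at most $w_k$ when $\omega_k$ is changed. The bounded differences inequality~\cite{McD} bounds the probability of a deviation $\eta$ from its mean, on either side, by $\exp(-2\eta^2/\sum_kw_k^2)$. Using both sides, we get
\[\Pm[U]\,\Pm[\mathrm d(\cdot,U)\ge\vartheta^{\frac12}]\le\exp\Big(-\vartheta\big/\textstyle\sum_kw_k^2\Big)\le\exp(-L^d/C_*)\le e^{-L}.\]
For each entry of $\bar S_Q(t)$, choose compact subsets $U^\pm$ of $\Rc_t$, of probability at least $\frac25$, on which this entry is respectively at least and at most its median. If $\omega\in\Rc_t$ is within distance $\vartheta^{1/2}$ of both sets, then \eqref{eq:two} with $\tau=0$ shows that the entry is within $C\vartheta^{1/4}$ of its median. This proves \eqref{eq:conc}.

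\step3 Proof that, for $\tau=\ell j\in s\Z^d$ with $|\tau|\le\rho$,
\begin{equation}\label{eq:med}
|m_{Q+\tau}-m_Q|\lesssim\vartheta^{\frac14}.
\end{equation}
By \eqref{eq:TV}, we can couple two samples $\omega,\omega'$ so that $\Pm[\omega'_{k+j}\ne\omega_k]\le C_0\rho$ for all $k$. By Markov's inequality, the right-hand side of \eqref{eq:two} is then $\lesssim\rho s^{-1/2}\lesssim\vartheta^{1/2}$ with probability at least $\frac9{10}$. With positive probability, it also holds that $\omega,\omega'\in\Rc_t$, and that $\bar S_Q(t,\omega)$ and $\bar S_{Q+\tau}(t,\omega')$ are within $C\vartheta^{1/4}$ of their medians. This proves \eqref{eq:med}.

\step4 Conclusion.\\
For $-1\le t'\le t\le T_M$ and any cube $Q$ of side at least $\ell$, we have
\begin{equation}\label{eq:time}
|\bar S_Q(t)-\bar S_Q(t')|\lesssim\ell^{-\frac d2}|t-t'|.
\end{equation}
For negative times, this follows from linearity in $1+t$ together with \eqref{eq:energy} and \eqref{eq:beta}. For positive times, apply Lemma~\ref{lem:static} with $w=w_{1,0}\simeq1$ and $\Psi=\Phi_t\circ\Phi_{t'}^{-1}$. This map matches all particles, and $\|\nabla\Psi-\Id\|_{L^2}\lesssim|t-t'|$ by \eqref{eq:energy}.

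Take the union of the events in \eqref{eq:conc} over the times $t\le t_*$ in $-1+\ell^d\mathbb N_0$, over $\rho\notin\Ac$, and over the cubes $Q$ meeting $\overline{B_{C_0}}$. For the other cubes, $\bar S_Q=m_Q=0$. This union has probability at most $\eta:=C\ell^{-3d}e^{-L}$.

Suppose that $\omega$ lies outside this union and that $T_M\le t_*$. Apply \eqref{eq:conc}--\eqref{eq:time} at the last grid time not exceeding $T_M$. We find $\osc_{T_M}(\rho)\lesssim\vartheta(\rho)^{1/4}$ for all $\rho\notin\Ac$. By \eqref{eq:count} and Proposition~\ref{prop:close}, $\Nc(T_M)\le M/2$, which forces $T_M=T$. Hence
\[\Pm[T_M\le t_*,\ T_M<T]\le\eta.\]
If $t_*<T$, the definition of $t_*$ gives $\Pm[T_M\le t_*]\ge\frac1{10}$. So either $\eta\ge\frac1{10}$, or $t_*=T$. In both cases $\Pm[T_M<T]\le10\eta$.
\end{proof}

\section{Mean-field approximation}\label{sec:MF}
We now show that the Lipschitz bound implies the error estimates, whatever the relation between $\lambda$ and $N$.

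\begin{prop}\label{prop:MF}
Assume \eqref{eq:sep}--\eqref{eq:mass} and $T_M=T$. If $\lambda$ is small enough, then \eqref{eq:main} holds. Moreover,
\[W_\infty(\nu_N^t,\nu_\lambda^t)\lesssim\sup_{[0,T]}\|A_\ell\|_{L^\infty}+\lambda+\ell+W_\infty(\nu_N^\circ,\nu^\circ).\]
\end{prop}

\begin{proof}
Let $q:=\max(p,2d)$ and $\|b\|_q:=(\frac1N\sum_n|b_n|^q)^{1/q}$. Let $(\bar X_n,\bar R_n)$ be the characteristics of \eqref{eq:Doi} starting from $(X_n^\circ,R_n^\circ)$, with empirical measures $\bar\nu_N,\bar\mu_N$. By \eqref{eq:Doi-bd} the characteristic flow is Lipschitz, so for $1\le p\le\infty$,
\begin{equation}\label{eq:push}
W_p(\bar\nu_N^t,\nu_\lambda^t)\lesssim W_p(\nu_N^\circ,\nu^\circ),\qquad W_p(\bar\mu_N^t,\mu_\lambda^t)\lesssim W_p(\mu_N^\circ,\mu^\circ).
\end{equation}
Also $|\bar X_n-\bar X_m|\gtrsim\ell$ for $n\ne m$. We shall use that $\lambda\ell\log(2+1/\ell)\lesssim\lambda^2+\ell$. We proceed in four steps.

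\step1 Expansion of the flow.\\
We have $|\nabla(u_0-u_h)|\lesssim\int_\Ic|\cdot-x'|^{1-d}dx'\lesssim\lambda+\ell$, and $\nabla u_h$ is Lipschitz. By \eqref{eq:far} and $\beta_n\lesssim1$, it follows that in $I_n$,
\begin{equation}\label{eq:grad}
\nabla u^n=\nabla u_h(X_n)+\frac\lambda N\sum_{m\ne n}\nabla^2\Gc(X_n-X_m)S_m+O(\lambda+\ell).
\end{equation}
Set $\eta_n:=\|\nabla u^n-\nabla u_h(X_n)\|_{L^\infty(I_n)}$. Lemma~\ref{lem:CZ} and \eqref{eq:amb} give, respectively,
\begin{equation}\label{eq:eta}
\|\eta\|_q\lesssim\lambda+\ell,\qquad\max_n\eta_n\lesssim\|A_\ell\|_{L^\infty}+\lambda+\ell.
\end{equation}
Let $\chi_\ell$ be a standard mollifier at scale $\ell$. The kernel $\Gc_\ell:=\Gc*\chi_\ell$ satisfies $|\nabla^k\Gc_\ell(x)|\lesssim(\ell+|x|)^{2-d-k}$. Since $u$ is Lipschitz, $u=u*\chi_\ell+O(\ell)$. Mollify \eqref{eq:pol} and expand $\Gc_\ell$ around each center. The remainders sum to $O(\lambda\e\log(2+1/\ell))$, so that, uniformly in $\R^d$,
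\begin{equation}\label{eq:vel}
u=u_h+\frac\lambda N\sum_n\Big(\Gc_\ell(\cdot-X_n)(e-h(X_n))+\nabla\Gc_\ell(\cdot-X_n)S_n\Big)+O(\lambda^2+\ell).
\end{equation}
In particular, $\|u-u_h\|_{L^\infty}\lesssim\lambda+\ell$.

\step2 First-order estimate.\\
Since $V_n=u(X_n)+O(\ell)$, the last bound and \eqref{eq:Doi-bd} give $\max_n|X_n-\bar X_n|\lesssim\lambda+\ell$ by Gronwall's inequality. By \eqref{eq:resp} with $H=\nabla u_h(X_n)$,
\[|\partial_t(R_n-\bar R_n)|\lesssim|R_n-\bar R_n|+\eta_n+\lambda+\ell.\]
Together with \eqref{eq:eta}, this yields
\begin{equation}\label{eq:first}
\|X-\bar X\|_q+\|R-\bar R\|_q\lesssim\lambda+\ell.
\end{equation}
By \eqref{eq:push}, this proves the third estimate in \eqref{eq:main}. The $W_\infty$ estimate follows in the same way from the second bound in \eqref{eq:eta}.

\step3 A duality estimate.\\
Set $S^\circ(x,r):=2\Sigma^\circ(r)\D(u_h)(x)+\kappa_0\Sigma_f^\circ(r)$ and
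\[\Uc[\nu]:=\Gc*\big((e-h)\langle\nu\rangle\big)+\nabla\Gc*\langle S^\circ\nu\rangle.\]
Let $\nu,\nu'$ be probability measures whose spatial marginals are supported in $CB$ and have densities bounded by $C$. We claim that
\begin{equation}\label{eq:dual}
\|\Uc[\nu-\nu']\|_{L^p+L^\infty}\lesssim\begin{cases}W_p(\nu,\nu')&\text{if }1<p<\infty,\\W_1(\nu,\nu')\log\big(2+1/W_1(\nu,\nu')\big)&\text{if }p=1.\end{cases}
\end{equation}
This is a variant of Loeper's estimate~\cite{Loe}, used for the same purpose in~\cite{HS,Due}. Outside $2CB$ the kernels are smooth, and $|\Uc[\nu-\nu']|\lesssim W_1(\nu,\nu')$. Inside, take $\zeta$ in the unit ball of $L^{p'}(2CB)$ and let $v:=\Gc*\zeta$. Then
\[\int\zeta\cdot\Uc[\nu-\nu']=\int\Upsilon\,d(\nu-\nu'),\qquad\Upsilon:=v\cdot(e-h)-\nabla v:S^\circ.\]
For $p>1$, the field $v$ is bounded in $W^{2,p'}_{\mathrm{loc}}$. By \eqref{eq:Haj}, applied to localized versions of $v$ and $\nabla v$, there is $m$ with $\|m\|_{L^{p'}(CB)}\lesssim1$ such that
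\[|\Upsilon(x,r)-\Upsilon(x',r')|\le(|x-x'|+|r-r'|)(m(x)+m(x')).\]
Integrate against an optimal coupling, and use H\"older's inequality and the bounds on the spatial densities. For $p=1$, the function $\Upsilon$ has modulus of continuity $C\delta\log(2+1/\delta)$, which is concave, and we use Jensen's inequality instead.

\step4 Second-order estimate.\\
By \eqref{eq:Doi} and \eqref{eq:Doi-bd}, we have $u_\lambda=u_h+\lambda\Uc[\nu_\lambda]+O(\lambda^2)$ uniformly. By \eqref{eq:resp} and \eqref{eq:eta}, the function
\[\frac1N\sum_n\big(S_n-S^\circ(X_n,R_n)\big)\chi_\ell(\cdot-X_n)\]
is $O(\lambda+\ell)$ in $L^q$. It has bounded support and $q>d$, so its convolution with $\nabla\Gc$ is $O(\lambda+\ell)$ in $L^\infty$. Writing $\nu^\ell$ for the convolution of $\nu$ with $\chi_\ell$ in the space variable, we deduce from \eqref{eq:vel} that
\[u-u_\lambda=\lambda\Uc[\nu_N^\ell-\bar\nu_N^\ell]+\lambda\Uc[\bar\nu_N^\ell-\nu_\lambda]+O(\lambda^2+\ell).\]
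Both $\nu_N^\ell$ and $\bar\nu_N^\ell$ have bounded spatial densities, by separation. Apply \eqref{eq:dual} with exponent $q$ and \eqref{eq:first} to the first term, and \eqref{eq:dual} with exponent $p$ and \eqref{eq:push} to the second. This gives the velocity estimate in \eqref{eq:main}.

Finally, since $u$ and $u_\lambda$ are Lipschitz,
\[|V_n-u_\lambda(X_n)|\lesssim\ell+\fint_{B_\ell(X_n)}|u-u_\lambda|.\]
These balls have bounded overlap, so $\|V-u_\lambda(X)\|_p\lesssim\lambda^2+\ell+\lambda\mathsf w_p$. By Gronwall's inequality the same bound holds for $\|X-\bar X\|_p$. The first estimate in \eqref{eq:main} then follows from \eqref{eq:push}.
\end{proof}

\section{Conclusion: proof of main results}\label{sec:concl}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:rand}}
Let $\Ac$ be the set of scales discarded in the definition of $\Lambda$. By \eqref{eq:mass}, $\bl\,\#\Ac\le K':=C_*K$. Choose $M:=4C_*e^{C_*K'}$, with $C_*$ as in Proposition~\ref{prop:close}, and then take $\lambda$ small in terms of $M,T$. For $t\le T_M$, Proposition~\ref{prop:det} gives $\sigma\lesssim\lambda$ in Proposition~\ref{prop:close}. Therefore
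\[\Nc(t)\le M/2,\qquad\|A_\ell\|_{L^\infty}\lesssim\lambda\Lambda.\]
Hence $T_M=T$, which implies \eqref{eq:Lip}. The estimates \eqref{eq:main} and \eqref{eq:infty} follow from Proposition~\ref{prop:MF}. Theorem~\ref{th:rand} follows in the same way from Propositions~\ref{prop:rand} and~\ref{prop:MF}.\qed

\subsection{Proof of Corollary~\ref{cor}}
Item (i) follows from $\Lambda\le1+\log_2(1/\ell)$. The estimates in (ii) follow from Theorem~\ref{th:main} and \eqref{eq:ap}, since $\lambda|\log\lambda|$ is bounded, and since $W_p\lesssim W_1^{1/p}$ on bounded sets.

It remains to construct the configurations. We use rejection sampling along van der Corput sequences. For $k\in\Z$ with $2$-adic expansion $\sum_ik_{(i)}2^i$, let $b(k):=\sum_ik_{(i)}2^{-i-1}\in[0,1]$. The residue of $k$ modulo $2^j$ determines a closed dyadic interval of length $2^{-j}$ containing $b(k)$, and each such interval corresponds to exactly one residue.

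Let $\Gamma:[0,1]^{d-1}\to\Sp^{d-1}$ be given by spherical coordinates, with Jacobian $J_\Gamma$. The function $\mathsf F(x,y):=\nu^\circ(x,\Gamma(y))J_\Gamma(y)$ is Lipschitz; let $\bar{\mathsf F}$ be its maximum. For $k\in\Z^d$, set $y_k:=(b(k_1),\dots,b(k_{d-1}))$. We place a particle at $\ell k$, with orientation $\Gamma(y_k)$, if and only if
\[\bar{\mathsf F}\,b(k_d)<\mathsf F(\ell k,y_k).\]
In a block of $2^{jd}$ sites, the points $(y_k,b(k_d))$ visit each dyadic cube of side $2^{-j}$ once. Taking $2^j\simeq\ell^{-1/2}$, we get for bounded Lipschitz $\varphi$,
\[\ell^d\sum_n\varphi(X_n^\circ,R_n^\circ)=\bar{\mathsf F}^{-1}\int\varphi\,\nu^\circ+O\big(\ell^{\frac12}\|\varphi\|_{W^{1,\infty}}\big).\]
This gives \eqref{eq:mass} for small $\ell$, and $W_1(\nu_N^\circ,\nu^\circ)\lesssim\ell^{1/2}$. Condition \eqref{eq:sep} is clear.

Given $\rho$, take $s=2^j\ell\simeq\sqrt{\rho\ell}$ with $\ell\le s\le\rho$, and let $\tau\in s\Z^d$ with $|\tau|\le\rho$. If both $\ell k$ and $\ell k+\tau$ are occupied, the particle at $\ell k$ has $\delta_n(\tau)\lesssim2^{-j}$. If only one of them is, then
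\[|\bar{\mathsf F}b(k_d)-\mathsf F(\ell k,y_k)|\lesssim2^{-j}+\rho.\]
Along $2^j$ consecutive values of $k_d$, the term $\mathsf F(\ell k,y_k)$ varies by $O(s)$, so this inequality holds only for a proportion $O(2^{-j}+\rho)$ of them. Hence $\theta(\rho)\lesssim\rho+\sqrt{\ell/\rho}$.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
The rotation induced by an anisotropic arrangement was exploited at a single scale in~\cite{HMS}. Here we let it accumulate over many scales, in the spirit of Meyers' example~\cite{Mey}.

For balls, $\Omega^\circ H$ is the skew-symmetric part of $H$, and $2\Sigma^\circ$ is a scalar $\varsigma>0$. Let $E:=e_1\otimes e_1-\frac1d\Id$. Let $h:=-\Delta U$, where $U\in C_c^\infty$ is divergence-free and equals $Ex$ in $2B$, so that $u_h=U$. The flow
\[z(x):=\nabla\Gc(x)E=-c_d\,x\,(x\cdot Ex)|x|^{-d-2},\qquad c_d:=\tfrac d{2|\partial B|},\]
satisfies
\begin{equation}\label{eq:sign}
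\tfrac12(\partial_1z_2-\partial_2z_1)=-c_d\,x_1x_2|x|^{-d-2},\qquad E:\nabla z(e_1)=c_d\,d\,(1-\tfrac1d)^2>0.
\end{equation}

\step1 Proof of (i).\\
Take a smooth $\nu^\circ$ whose support is $\overline B\times\{r_2\le0\}$. By \eqref{eq:Doi-bd}, the support of $\nu_\lambda^t$ lies in $\{r_2\le C\lambda\}$ for small $t$. Start from the configuration of the previous subsection, and let $\rho_0:=1/\log(1/\ell)$. Remove the particles in $B_{2\rho_0}$. Insert particles with orientation $e_1$ at all points of
\[\ell\Z^d\cap B_{\rho_0}\cap\{x_1x_2\le-\tfrac14|x|^2\},\]
the one at the origin being labelled $1$. Choose $\e$ so that $\lambda\log(1/\ell)=\delta$.

The measures $\nu_N^\circ$ still converge weakly to $\nu^\circ$, and are carried by its support. This implies $W_\infty(\nu_N^\circ,\nu^\circ)\to0$. Indeed, write $U^\eta$ for the $\eta$-neighborhood of a nonempty subset $U$ of the support. As the support is compact and connected, $\nu^\circ(U^{3\eta})\ge1\wedge(\nu^\circ(U^\eta)+c_\eta)$ with $c_\eta>0$ independent of $U$. For small $\ell$, convergence in the Prokhorov metric thus gives $\nu_N^\circ(U)\le\nu^\circ(U^{3\eta})$ for all $U$. By Strassen's theorem, $W_\infty\le3\eta$.

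Theorem~\ref{th:main} applies uniformly in $\delta\le1$. By \eqref{eq:grad} and \eqref{eq:resp}, for small $t$ and $\ell$, we have $S_m=\varsigma E+O(\delta)$ for all $m$, and
\[\Omega_1=\frac\lambda N\sum_{m\ne1}\big(\nabla^2\Gc(X_1-X_m)S_m\big)^{\mathrm{skew}}+o(1)=O(\delta).\]
By \eqref{eq:Lip}, $X_m-X_1=X_m^\circ+O(t|X_m^\circ|)$. If $t$ and $\delta$ are small, \eqref{eq:sign} shows that each inserted particle contributes at least $\frac\lambda{CN}|X_m^\circ|^{-d}$ to the entry $(\Omega_1)_{21}$. These contributions add up to $\gtrsim\lambda\log(\rho_0/\ell)\simeq\delta$. The other particles contribute $O(\lambda\log(1/\rho_0))=o(1)$. As $R_1(t)=e_1+O(\delta t)$, we conclude that $R_1(t)\cdot e_2\gtrsim\delta t$. This point of the support of $\nu_N^t$ is thus at distance at least $c\delta t-C\lambda$ from the support of $\nu_\lambda^t$, which proves (i).

\step2 Proof of (ii).\\
Let $\mathcal C$ be a narrow circular cone around $e_1$, and place the particles on $\ell\Z^d\cap\mathcal C\cap B$. The linear form
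\[S\mapsto\varsigma|I^\circ|\int_{\mathcal C}\psi(|x|)\,E:\nabla^2\Gc(x)S\,dx\]
on symmetric trace-free matrices is invariant under the orthogonal maps fixing $e_1$. It therefore equals $\kappa\,E:S$ for some $\kappa$, and $\kappa>0$ by \eqref{eq:sign} if the cone is narrow enough.

Suppose that $\|\nabla u\|_{L^\infty}\le M$, so that Step 1 of the proof of Proposition~\ref{prop:close} applies. Note that $\ell\le\bl$ for small $\bl$. Let $E_\rho$ be the sum of $E$ and the symmetric part of the gradient component of $A_\rho(0)$. By \eqref{eq:resp}, \eqref{eq:amb} and \eqref{eq:loc}, for dyadic $\rho\in[C\ell,\frac12]$, the average of $|S_m-\varsigma E_\rho|$ over $X_m\in B_{2\rho}$ is $O(\bl)$.

This has two consequences for $a_\rho:=E:E_\rho$. First, by \eqref{eq:beta}, $|a_\rho|\le C_*(1+M)$. Second, comparing $J_\rho(0)$ with the above integral,
\[a_{\rho/2}=(1+\kappa\bl)a_\rho+O(\bl^2+\bl\ell/\rho),\qquad a_{1/2}=|E|^2+O(\bl).\]
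Iterate over $\lfloor K/\bl\rfloor$ scales. Since $\bl\log(1/\ell)\ge K$, we have $\ell/\rho\le\bl$ at all of them. We reach a scale at which $a_\rho\ge|E|^2e^{\kappa K/2}-C_{M,K}\bl$. This contradicts $|a_\rho|\le C_*(1+M)$ if $K$ is large in terms of $M$ and $\bl$ is small.\qed

\end{document}
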